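\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\gen}{gen}

\title{Weak flexibility and the growth of secondary simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of L\"oh, a singular homology class is weakly flexible if
and only if the integral $\ell^1$-norms of its multiples have a bounded
subsequence. We determine which sequences occur. For fundamental
classes of closed manifolds of any given dimension~$n\geq4$, they are,
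up to bounded factors, exactly the upper semi-computable length
functions on~$\Z$. In particular, weak flexibility of closed
$n$-manifolds forces the whole sequence to be bounded if and only
if~$n\leq3$.
\end{abstract}

\maketitle

\section{Introduction}

Finite functorial semi-norms on singular homology bound mapping
degrees, and so they vanish on classes that are hit with infinitely
many degrees. A class~$\alpha\in H_n(X;\Z)$ is \emph{weakly flexible}
if there are a space~$Y$ and a class~$\beta\in H_n(Y;\Z)$ such that
$d\cdot\alpha$ is a push-forward of~$\beta$ for infinitely
many~$d\in\Z$; otherwise it is \emph{strongly inflexible}. It is
\emph{flexible} if one can take $(Y,\beta)=(X,\alpha)$. These terms
apply to manifolds through their fundamental classes. Except for
bordisms, manifolds and surfaces will be oriented, closed and connected.

L\"oh proved that $\alpha$ is weakly flexible if and only if the function
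\[ \ell_\alpha\colon\Z\longrightarrow\N,\qquad
   d\longmapsto\|d\cdot\alpha\|_{1,\Z}
\]
is bounded on an infinite set~\cite[Theorem~5.1]{loeh}. Here,
$\|\cdot\|_{1,\Z}$ is the least number of singular simplices in an
integral cycle representing the class. For a manifold~$M$, this is also
equivalent to the vanishing of all finite homogeneous functorial
semi-norms on the real fundamental class, and to the existence of a
manifold~$Z$ whose set~$D(Z,M)$ of mapping degrees is
infinite~\cite[Corollary~5.5]{loeh}.

The study of $\ell_M:=\ell_{[M]}$ as an invariant in its own right was
proposed in the same article~\cite[Remark~5.4]{loeh}; Fauser and L\"oh
call it the \emph{secondary simplicial volume}~\cite{fauserloeh}. It
grows linearly if and only if the simplicial volume is positive. In
dimension~$3$ and in dimensions at least~$5$, it can tend to infinity
sublinearly~\cite[Theorem~1.3]{fauserloeh}. We determine all possible
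growth types in every dimension at least~$4$.

\begin{defi}[length function]
A \emph{length function} is a map $\ell\colon\Z\to\N$ that vanishes
exactly at~$0$ and satisfies $\ell(-d)=\ell(d)$ and
$\ell(d+e)\leq\ell(d)+\ell(e)$. It is \emph{upper semi-computable} if
the set $\{(d,m)\mid\ell(d)\leq m\}$ is recursively enumerable.
\end{defi}

\begin{thm}[growth of secondary simplicial volume]\label{thmmain}
For every $n\geq4$ there is a constant~$C_n$ such that the following hold:
\begin{enumerate}
\item If $M$ is an $n$-manifold, then $\ell_M$ is an upper
  semi-computable length function.
\item If $\ell$ is an upper semi-computable length function, then there
  is a smooth $n$-manifold~$M$ such that for all~$d\in\Z$
  \[ \ell(d)\leq\bigl\|d\cdot[M]\bigr\|_{1,\Z}
     \leq C_n\cdot\bigl(\ell(d)+\ell(1)\bigr).
  \]
  Moreover, $M$ receives a map of degree~$d$ from a triangulated
  manifold with at most $C_n\cdot(\ell(d)+\ell(1))$ top-dimensional
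  simplices.
\end{enumerate}
\end{thm}

As $\ell(d)\geq1$ for~$d\neq0$, the functions $\ell$ and~$\ell_M$ in~(2)
agree up to a bounded factor. Examples of admissible functions are
$\lceil|d|^\theta\rceil$ for rational $\theta\in(0,1)$ and word lengths
with respect to recursively enumerable generating sets of~$\Z$. The
latter give the following consequences (Section~\ref{secflex}).

\begin{cor}[bounded subsequences versus bounded sequences]\label{corbounded}
If $M$ is a weakly flexible manifold of dimension at most~$3$, then
$\ell_M$ is bounded. In every dimension~$n\geq4$ there is a weakly
flexible manifold~$M$ such that $\ell_M$ is unbounded and no non-zero
multiple of~$[M]$ is a push-forward of a flexible class.
\end{cor}

In particular, the range of dimensions in Theorem~\ref{thmmain} is optimal.

\begin{cor}[sums]\label{corsum}
For every $n\geq4$ there are weakly flexible $n$-manifolds $M_1,M_2$
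such that $M_1\mathbin\#M_2$ is strongly inflexible. The class
$[M_1]+[M_2]\in H_n(M_1\vee M_2;\Z)$ is strongly inflexible as well,
although all finite homogeneous functorial semi-norms vanish on it.
\end{cor}

Thus the characterisation of weak flexibility by semi-norms does not
extend from manifolds to finite complexes. Every finite set
containing~$0$ is the degree set of some pair of manifolds~\cite{cmv};
the next statement controls the degree sets from \emph{all} domains to
one target.

\begin{cor}[mapping degrees]\label{cordeg}
For every $n\geq4$ there is an $n$-manifold~$Z_0$ with the following
property: For each recursively enumerable set~$A\subset\Z$ there is an
$n$-manifold~$M$ such that $A\subset D(Z_0,M)$ and such that, for every
$n$-manifold~$Z$, each element of~$D(Z,M)$ is a sum of at
most~$\|[Z]\|_{1,\Z}$ elements of~$\pm A\cup\{\pm1\}$.
\end{cor}

For general homology classes, degrees $2$ and~$3$ are no exception, and
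computability matters only for finite complexes
(Section~\ref{secgeneral}):

\begin{thm}[growth for general classes]\label{thmgeneral}
For every $n\geq2$ there is a constant~$C_n$ such that for each length
function~$\ell$ there are a CW-complex~$X$ and $\alpha\in H_n(X;\Z)$ with
$\ell\leq\ell_\alpha\leq C_n\cdot\ell$. If $\ell$ is upper
semi-computable, then $X$ can be chosen finite. Conversely,
$\ell_\alpha$ is upper semi-computable whenever $X$ is finite.
\end{thm}

These statements are modelled on Olshanskii's description of subgroup
distortion in finitely presented groups~\cite{olshanskii}. We construct
a class in degree~$2$ (Section~\ref{sectwo}), multiply it by a
hyperbolic manifold, and perform surgery. This is the strategy by which
Heuer and L\"oh produce manifolds of controlled simplicial
volume~\cite{heuerloeh}. In their setting, Gromov's mapping theorem
transfers the norm from the fundamental group to the manifold. That
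theorem does not apply to integral norms, and our main task is to lift
small cycles from the classifying space to the manifold at linear cost
(Section~\ref{secmfd}). Related questions for the number of handles,
instead of simplices, are studied by Manin, Tshishiku and
Weinberger~\cite{mtw}.

\section{Integral norms}

We first collect the general estimates. Homology has coefficients
in~$\Z$ unless stated otherwise, and we abbreviate
$\|\cdot\|:=\|\cdot\|_{1,\Z}$. For a group~$G$, the norm on
$H_*(G)=H_*(BG)$ can be computed in the bar
complex~\cite[Example~2.6]{loeh}. We write $[a,b]=aba^{-1}b^{-1}$, and
$\Sigma_g$ is the surface of genus~$g$. The letter~$C$ stands for
constants that depend only on~$n$.

\subsection{Computability and genus}

\begin{lem}[semi-computability]\label{lemcomp}
If $X$ is a finite CW-complex or a manifold and $\alpha\in H_n(X)$, then
$\{(d,m)\mid\ell_\alpha(d)\leq m\}$ is recursively enumerable.
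\end{lem}
\begin{proof}
The space~$X$ is a homotopy retract of a finite simplicial complex, so
we may assume that it is one. There is an explicit finite list of
$\Delta$-complexes~$Y$ with cycles~$z$ of norm at most~$m$ such that
$\|d\alpha\|\leq m$ if and only if some map $Y\to X$ sends some~$[z]$
to~$d\alpha$~\cite[Lemma~5.3]{loeh}. By simplicial approximation, it
suffices to run through the simplicial maps on iterated barycentric
subdivisions of these complexes and to compute their effect on homology.
\end{proof}

\begin{rem}[genus]\label{remgenus}
For a path-connected space~$X$ and $\beta\in H_2(X)$, let $\gen(\beta)$
be the least genus of a surface that maps to~$X$ and
represents~$\beta$. We use three standard facts.
\begin{enumerate}
\item The genus is subadditive, and
  $\gen(\beta)\leq\|\beta\|\leq4\gen(\beta)+4$.
\item If $S\to B\pi_1(X)$ represents the image of~$\beta$, then a map
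  $S\to X$ with the same effect on~$\pi_1$ represents~$\beta$: lift the
  map and add a spherical class. In particular, $\beta$ and its image
  in~$H_2(\pi_1(X))$ have the same genus.
\item Let $R$ be a normal subgroup of a free group~$F$. A product of $g$
  commutators that lies in~$R$ defines a map $\Sigma_g\to B(F/R)$, and
  up to homotopy all maps arise in this way. Under Hopf's isomorphism
  $H_2(F/R)\cong(R\cap[F,F])/[R,F]$, the map represents that product.
\end{enumerate}
\end{rem}

\subsection{Products with hyperbolic manifolds}

Let $B$ be a subgroup of~$G$. We describe the bar complex of~$G$ as the
coinvariants of~$\Z[G^{*+1}]$. A tuple contained in one coset $v\in G/B$
determines, by translation into~$B$, a basis element of the bar complex
of~$B$. Choose maps $\pi_v\colon G\to v$ with
$\pi_{gv}(gx)=g\pi_v(x)$; they exist because $B$ acts freely on~$G$. If
$c=\sum_vc_v\cdot v$ is an equivariant $j$-cocycle with values
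in~$\Z[G/B]$, then
\begin{equation}\label{eqtransfer}
 (x_0,\dots,x_n)\longmapsto
 \sum_{v\in G/B}c_v(x_0,\dots,x_j)\cdot(\pi_vx_j,\dots,\pi_vx_n)
\end{equation}
induces a map $T_c\colon H_n(G)\to H_{n-j}(B)$. Up to sign, it is the
cap product with~$[c]$ followed by the Shapiro
isomorphism~\cite[III.6, V.3]{brown}. We apply this to a variant of the
median cocycles of Monod and Shalom~\cite{monodshalom}.

\begin{lem}[product classes in amalgams]\label{lemproduct}
Let $N$ be a hyperbolic manifold of dimension~$j\geq2$, and let
$\Gamma:=\pi_1(N)$. There is a constant~$C_N$ such that, for all groups
$K\leq H$ and all $\beta\in H_2(K)$, the image of $\beta\times[N]$ in the
homology of $G:=H*_K(K\times\Gamma)$ has norm at least~$\|\beta\|/C_N$.
\end{lem}
\begin{proof}
We need a bounded alternating integral $j$-cocycle on~$\Gamma$ with
value~$1$ on~$[N]$. Consider straight simplices with vertices in a
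$\Gamma$-orbit in hyperbolic space. Let $c_0$ count with signs the points
of a second, generic orbit in such a simplex, and let $c_1$ be the signed
volume divided by the volume of~$N$. Both are alternating cocycles with
value~$1$ on~$[N]$, and $c_1$ is bounded. Hence $c_0-c_1=\delta u$ for an
alternating invariant real cochain~$u$. Let $u'$ be obtained by rounding
$u$ towards zero. Then $c:=c_0-\delta u'=c_1+\delta(u-u')$ is as required.

Put $B:=K\times\Gamma$. In the Bass--Serre tree of~$G$, the edges at the
vertex~$B$ are indexed by $B/K=\Gamma$. For $x\in G$, let
$\lambda(x)\in\Gamma$ be the first edge on the path from~$B$ to~$xH$. Set
\[ \widehat c_{gB}(x_0,\dots,x_j)
   :=c\bigl(\lambda(g^{-1}x_0),\dots,\lambda(g^{-1}x_j)\bigr).
\]
This is well-defined because $c$ is invariant. As $c$ is alternating
and $j\geq2$, it vanishes unless $gB$ is a branch point of the subtree
spanned by the~$x_iH$. There are at most $j-1$ branch points. Thus
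$\widehat c$ is an equivariant cocycle with values in~$\Z[G/B]$, and
$T_{\widehat c}$ has norm at most $(j-1)\sup|c|$.

On tuples in~$B$, only the vertex~$B$ contributes, and $\widehat c_B$ is
the pull-back of~$c$. So $T_{\widehat c}$, followed by the projection
to~$H_2(K)$, sends $\beta\times[N]$ to~$\pm\beta$.
\end{proof}

\section{Prescribed growth in degree~$2$}\label{sectwo}

This section supplies the group-theoretic input. We fix a finitely
presented acyclic group~$U$ that contains every finitely generated
recursively presented group. Such a group exists by the embedding
theorems of Higman~\cite{higman} and Baumslag, Dyer and
Miller~\cite{bdm}.

\begin{prop}[prescribed genus]\label{propgenus}
There is an $r_0\in\N$ with the following property: For every length
function~$\ell$ there are a group~$K$ and $\alpha\in H_2(K)$ with
\[ \tfrac1{216}\cdot\ell(d)\leq\gen(d\alpha)\leq8\cdot\ell(d)
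   \qquad\text{for all $d\in\Z$.}
\]
If $\ell$ is upper semi-computable, then $K$ can be chosen to have a
presentation with at most~$r_0$ generators and at most~$r_0$ relators.
\end{prop}

We may assume that $\ell(1)=1$, so that $\ell(d)\leq|d|$. Indeed,
\[ \ell'(x):=\min_{d\in\Z}\bigl(\ell(d)+|x-\ell(1)\cdot d|\bigr) \]
is a length function with $\ell'(1)=1$ and
$\ell'(\ell(1)\cdot d)=\ell(d)$, and it is upper semi-computable if
$\ell$ is. If $\alpha'$ works for~$\ell'$, then $\ell(1)\cdot\alpha'$
works for~$\ell$.

The small representatives will be large tiled tori with few holes. The
group~$U$ serves to record which tiles are allowed.

\subsection{Pictures}

We use a version of pictures over relative
presentations~\cite{bogleypride}. Let $F$ be the free group on~$x,y$,
and let $F_1,\dots,F_4$ be copies of~$F$; the copy of $w\in F$ in~$F_j$
is denoted by~$w_j$. Let $\Phi$ be the free product of the~$F_j$ and the
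free group on eight \emph{corner letters}~$\kappa_{\varepsilon,j}$. For
$\varepsilon\in\{0,1\}$, let $Q_\varepsilon$ be an oriented disc with
boundary word
\[ s\,\kappa_{\varepsilon,1}\,t\,\kappa_{\varepsilon,2}\,
   s^{-1}\kappa_{\varepsilon,3}\,t^{-1}\kappa_{\varepsilon,4}.
\]
Its boundary consists of four \emph{sides}, labelled by $s^{\pm1}$
and~$t^{\pm1}$, and four \emph{corners}.

\begin{defi}[picture]
A \emph{picture} on a surface~$S$ consists of the following data.
\begin{itemize}
\item Finitely many disjoint copies of $Q_0$ and~$Q_1$ in~$S$, the
  \emph{discs}. Each has a \emph{type}~$\varepsilon$ and a
  \emph{sign}, given by its orientation.
\item Disjoint \emph{bands} $[0,1]^2\subset S$ that meet the discs
  exactly in their ends $\{0,1\}\times[0,1]$. The ends of a band are two
  $s$-sides or two $t$-sides, parametrised in the direction of $s$
  or~$t$. Every side is an end of a band.
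\item A label $w\in F$ on each band, which is inverted if the first
  coordinate is reversed. The edges $[0,1]\times\{0\}$ and
  $[0,1]\times\{1\}$ are labelled by $w_1,w_3$ for an $s$-band and by
  $w_2,w_4$ for a $t$-band.
\end{itemize}
The closures of the remaining components of~$S$ are the \emph{regions}.
Their boundary circles spell cyclic words in~$\Phi$. The number of
corners in a region~$\rho$ is denoted by~$|\rho|$; it is even, because
$s$-bands and $t$-bands alternate along the boundary.
\end{defi}

A band between sides with opposite exponents joins discs of equal sign,
and a band between sides with equal exponents joins discs of opposite
sign. The \emph{outgoing label} at a side is the label of its band,
directed away from that side.

For each triple $(d,m,L)$ of integers with
\[ d\geq0,\qquad m\geq\max\{1,\ell(d)\},\qquad L>d+m \]
we define a \emph{model picture} on a torus. Place positive discs at the
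points of the grid~$(\Z/L)^2$, with horizontal $s$-sides and vertical
$t$-sides, and join neighbours by bands. The discs~$(i,i)$ with
$1\leq i\leq d$ have type~$1$, and all others have type~$0$. The $m$
regions to the north-east of the discs~$(i,i)$ with $d<i\leq d+m$ are
\emph{holes}; the other regions are \emph{tiles}.

To define the labels, let $A>24L^2$ be an integer depending injectively
and computably on~$(d,m,L)$. Direct the $2L^2$ bands and label each by a
word
\[ \prod_{q=1}^{12}x^{a_q}y^{A-a_q}, \]
using each exponent $a_q\in\{1,\dots,24L^2\}$ exactly once in this model,
according to a fixed rule. An outgoing label then determines the model,
the disc and the side.

\subsection{The group}

Let $J_0$ be the quotient of~$\Phi$ by the boundary words of all tiles of
all models. If $\ell$ is upper semi-computable, then $J_0$ is
recursively presented.

\begin{lem}[short relations]\label{lemshort}
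A non-empty cyclically reduced word that is trivial in~$J_0$ and has at
most five corner letters is a tile word, up to cyclic permutation and
inversion. In particular, each~$F_j$ embeds into~$J_0$.
\end{lem}
\begin{proof}
A tile word has length $4(12A+1)$ and four equally spaced corner
letters. Any $3A$ consecutive letters of a label contain a subword
$yx^ay^{A-a}x$, which determines the label and the position in it.
Labels are positive words, and each copy~$w_j$ of a label occurs at most
once in the collection of tile words. Hence the pieces of a tile word
have length less than~$6A$, and the presentation satisfies~$C'(1/6)$.

Consider a non-empty cyclically reduced word that is trivial in~$J_0$
and is not a relator up to cyclic permutation and inversion. By
Greendlinger's lemma~\cite[Theorem~V.4.5]{lyndonschupp}, read cyclically
it contains two disjoint subwords that are each more than~$5/6$ of a
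relator, or three disjoint subwords that are each more than half of a
relator. In both cases it has at least six corner letters.
\end{proof}

In the HNN-extension of $J_0\times J_0$ that conjugates $(1,z)$
to~$(z,z)$, every element~$(z,1)$ is a commutator. Every group embeds
into an acyclic group~\cite{bdh}. So $J_0$ embeds into an acyclic
group~$J$ in which all elements of~$J_0$ are commutators. If $\ell$ is
upper semi-computable, we take~$J=U$.

Let $X'$ be obtained from~$BJ$ by attaching two cylinders
$BF\times[0,1]$. The ends of the first are attached through $F_1$
and~$F_3$, those of the second through $F_2$ and~$F_4$. Let $s$ and~$t$
be the two loops $\{*\}\times[0,1]$. Then $\pi_1(X')$ is a double
HNN-extension of~$J$, and so contains~$J$. We set
\[ X:=X'\cup Q_0\cup Q_1,\qquad K:=\pi_1(X). \]
The group~$K$ arises from~$J$ by adding two generators and six relators,
which gives the bound~$r_0$. As $J$ is acyclic,
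\[ H_2(X)\cong H_2(X,BJ)
   \cong H_1(F)\oplus H_1(F)\oplus\Z[Q_0]\oplus\Z[Q_1].
\]
Let $\alpha:=[Q_1]-[Q_0]$. By Remark~\ref{remgenus}(2), it suffices to
estimate the genus of its multiples in~$X$.

\subsection{The estimates}

\begin{proof}[Proof (of Proposition~\ref{propgenus})]
\emph{The upper bound.} A model picture defines a map from its discs and
bands to~$X$. This map extends over the tiles, and over one-holed tori
glued in place of the holes. We obtain a surface of genus~$m+1$ that
represents $d\alpha+L^2[Q_0]$ modulo $H_1(F)\oplus H_1(F)$. Every class
in either summand~$H_1(F)$ is represented by an annulus $w\times[0,1]$
capped off by two one-holed tori. For $d\geq1$, comparing the models
$(d,\ell(d),L)$ and $(0,\ell(d),L)$ therefore gives
\[ \gen(d\alpha)\leq2\bigl(\ell(d)+1\bigr)+4\leq8\ell(d). \]

\emph{Reduced pictures.} Let $d_0\neq0$, and let $S$ be a surface of
genus~$g$ with a map to~$X$ representing~$d_0\alpha$. After a homotopy,
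finitely many disjoint discs in~$S$ are mapped by the characteristic
maps of $Q_0$ and~$Q_1$, and the rest of~$S$ is mapped to~$X'$,
transversely to the two copies of $BF\times\{1/2\}$. The signed number
of discs of type~$1$ is~$d_0$. Among all maps $S\to X$ in this form and
with this signed number, choose one with the fewest discs.

The preimage of the copies of $BF\times\{1/2\}$ consists of circles,
which we ignore, and arcs. Thicken the arcs to bands and label them by
the loops they trace in~$BF$. This is a picture. The boundary word of a
simply connected region is trivial in~$\pi_1(X')$, hence in~$J_0$.

When labels are written as reduced words, all boundary words are
cyclically reduced. Otherwise a band with trivial label would join
corresponding sides of two discs of equal type and opposite sign. The
boundary of the union of these two discs and the band would be
null-homotopic in~$X'$, and we could remove both discs.

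Call a region \emph{flat} if it is simply connected and has four
corners. By Lemma~\ref{lemshort}, flat regions spell tile words, and the
other simply connected regions have at least six corners. Thus every
non-flat region satisfies $|\rho|/4-\chi(\rho)\geq|\rho|/12$. There are
twice as many bands as discs and four times as many corners, so
\[ 2g-2=\sum_\rho\Bigl(\frac{|\rho|}4-\chi(\rho)\Bigr)
   \geq\frac1{12}\sum_{\rho\text{ not flat}}|\rho|.
\]
Call a disc \emph{good} if all its corners lie in flat regions, and
\emph{bad} otherwise. There are at most $24g$ bad discs.

\emph{Comparison with the models.} Let $D$ be a good disc. Through its
tile word, each corner of~$D$ corresponds to the same corner of a model
disc of the same type, with the same outgoing labels at the two adjacent
sides. An outgoing label determines the model disc. So all four corners
give the same model disc~$\pi(D)$, and $\pi(D)$ touches no hole.

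For a model disc~$D'$, let $c(D')$ be the signed number of good discs~$D$
with $\pi(D)=D'$. Consider a model band with label~$w$ from~$D'$
to~$D''$. A band in~$S$ with label~$w$ and two good ends joins a disc
over~$D'$ to a disc of the same sign over~$D''$. Hence $|c(D')-c(D'')|$
is at most the number of bands with label~$w^{\pm1}$ and a bad end.
Summing over all model bands, we obtain
\begin{equation}\label{eqvariation}
 \sum\bigl|c(D')-c(D'')\bigr|\leq4\cdot24g=96g.
\end{equation}

\emph{An isoperimetric estimate.} Let $E$ be a set of discs in the model
$(d,m,L)$ that touch no hole. Suppose that $u$ of them have type~$1$ and
that $b$ bands join~$E$ to its complement. We claim that
\begin{equation}\label{eqiso}
 \ell(u)\leq2b.
\end{equation}
Call a row or column \emph{mixed} if it meets both $E$ and its
complement. At most~$b$ of them are mixed. If all rows or all columns
are mixed, then $u\leq L\leq b$. Otherwise an unmixed column shows that
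the unmixed rows are either all disjoint from~$E$ or all contained
in~$E$. Each row contains exactly one diagonal disc. So in the first
case $u\leq b$. In the second case $d-u\leq b$ and $m\leq b$, whence
$\ell(u)\leq\ell(d)+(d-u)\leq m+b\leq2b$. This proves~\eqref{eqiso}.

On each model, $c$ is the signed sum of the indicator functions of the
sets $\{c\geq k\}$ and $\{c\leq-k\}$ with~$k\geq1$. These sets touch no
hole, and their numbers~$b$ add up to the left-hand side
of~\eqref{eqvariation}. The signed sum of their numbers~$u$ differs
from~$d_0$ by at most the number of bad discs. Subadditivity now yields
$\ell(d_0)\leq2\cdot96g+24g=216g$.
\end{proof}

\section{Prescribed growth for manifolds}\label{secmfd}

We now prove Theorem~\ref{thmmain}. The manifold~$M$ is obtained by
surgery on a product (Section~\ref{subsecmfd}). We find small
representatives of its multiples in the trace of the surgery
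(Section~\ref{subsectrace}) and then push them into~$M$
(Section~\ref{subseccompress}). The last step requires maps whose kernel
on fundamental groups is perfect, and we prepare for this first.

Throughout, $n\geq4$ and $N$ is a fixed hyperbolic manifold of
dimension~$n-2$ with fundamental group~$\Gamma$.

\subsection{Retractions with perfect kernel}

\begin{lem}[perfect kernels]\label{lemperfect}
There are finitely presented groups $U\leq H\leq P$ and an element
$p\in P$ such that for every $u\in U$ there is a retraction $P\to H$
that has perfect kernel and sends $p$ to~$u$.
\end{lem}
\begin{proof}
Let $u_1,u_2,\dots$ be a computable list of all words in the generators
of~$U$, and fix a non-trivial element~$\sigma$ of the alternating
group~$A_5$. Add to~$U$ generators $a,f$ and $x_\tau,y_\tau$ for
$\tau\in A_5$. Abbreviate
$\tau_i:=[x_\tau,y_\tau^ix_\tau y_\tau^{-i}]$. Let $H_0$ be the group
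obtained by imposing, for all~$i\geq1$ and $\tau,\tau'\in A_5$, the
relations
\[ \tau_i\tau'_i=(\tau\tau')_i,\qquad
   [\tau_i,x_\tau]=[\tau_i,y_\tau]=1,\qquad
   u_i=[a,\sigma_if\sigma_i^{-1}].
\]

To see that $U$ embeds into~$H_0$, we solve these relations in an
overgroup of~$U$. Start with $U*\bigl(\bigoplus_{i\geq1}A_5\bigr)*\langle
f\rangle$ and interpret~$\tau_i$ as the element~$\tau$ of the $i$-th
summand. The elements $f_i:=\sigma_if\sigma_i^{-1}$ freely generate a
free group. So do the~$u_if_i$, as one sees by killing~$U$. An
HNN-extension therefore provides~$a$ with $af_ia^{-1}=u_if_i$.

For $x_\tau,y_\tau$ we use a construction of P.~Hall~\cite{hall}. Take
the central extension of $\bigoplus_{j\in\Z}\Z e_j$ by
$\bigoplus_{i\geq1}\langle\tau_i\rangle$ given by the bilinear cocycle
that is $\tau_{k-j}$ on~$(e_j,e_k)$ for~$j<k$ and trivial otherwise.
Let $x_\tau$ be a lift of~$e_0$, and adjoin the shift
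automorphism~$y_\tau$. In this group,
$[x_\tau,y_\tau^ix_\tau y_\tau^{-i}]=\tau_i$ is central. Amalgamating
these groups with the previous one, along the subgroups
$\bigoplus_i\langle\tau_i\rangle$, gives the desired overgroup.

By Higman's theorem, $H_0$ embeds into a finitely presented group~$H$.
Put
\[ P:=(H*A_5)\big/\bigl\langle\!\bigl\langle
      [\tau,x_\tau],[\tau,y_\tau]\bigm|\tau\in A_5
      \bigr\rangle\!\bigr\rangle,
   \qquad p:=[a,\sigma f\sigma^{-1}].
\]
For each~$i$, the assignment $\tau\mapsto\tau_i$ defines a retraction
$P\to H$ that sends $p$ to~$u_i$. Its kernel is normally generated by
the elements~$\tau\tau_i^{-1}$. Let $v_\tau$ be their classes in the
abelianised kernel; then
\[ v_{\tau\tau'}=v_\tau+\tau_i\cdot v_{\tau'}. \]
In~$P$, the element~$\tau$ commutes with
$\tau_i\in\langle x_\tau,y_\tau\rangle$. Hence the order of~$\tau$
annihilates~$v_\tau$. Because $A_5$ is generated by involutions, we get
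$2v_\tau=0$ for all~$\tau$. It is also generated by elements of
order~$3$, so $3v_\tau=0$ for all~$\tau$. Thus all~$v_\tau$ vanish, and
the kernel is perfect.
\end{proof}

We fix such $H$, $P$ and~$p$. They do not depend on~$\ell$.

\subsection{The manifold}\label{subsecmfd}

Let $\ell$ be an upper semi-computable length function, and take $K$
and~$\alpha$ from Proposition~\ref{propgenus}. Embed the finitely
presented group~$K$ into $U\leq H$ and put
\[ G:=H*_K(K\times\Gamma)
     =(H*\Gamma)\big/\langle\!\langle[K,\Gamma]\rangle\!\rangle.
\]
This group has a finite presentation with at most~$C$ relators.

Represent~$\alpha$ by a $\pi_1$-surjective map $\Sigma\to BK$ from a
surface of genus at most $8\ell(1)+r_0$; surjectivity is achieved by
adding one null-homologous handle for each generator. We will use the
following consequence of Tietze transformations: an epimorphism from a
group with $r$ generators to a finitely presented group with $s$
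relators has a kernel that is normally generated by $r+s$ elements.

Attach to the top of $\Sigma\times N\times[0,1]$ one orientable
$1$-handle for each generator of~$H$. The fundamental group now surjects
onto~$G$. Kill the kernel by $r\leq C\ell(1)$ handles of index~$2$. We
obtain an oriented bordism~$W$, with $\pi_1(W)=G$, from $\Sigma\times N$
to a smooth manifold~$M$. Reading the handles upside down, we have up to
homotopy
\begin{equation}\label{eqtrace}
 W_1=M\cup(r\text{ cells of dimension }n-1),\qquad
 W=W_1\cup(n\text{-cells}).
\end{equation}
In particular, $\pi_1(M)=G$. Moreover, $[M]=[\Sigma\times N]$
in~$H_n(W)$, so $[M]$ maps to $\alpha\times[N]\in H_n(G)$. By
Lemma~\ref{lemproduct} and Proposition~\ref{propgenus}, this image has
infinite order, and
\begin{equation}\label{eqlower}
 \ell(d)\leq216\cdot\|d\alpha\|\leq C\cdot\ell_M(d).
\end{equation}

\subsection{Small representatives in the trace}\label{subsectrace}

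The small surfaces representing~$d\alpha$ need not lift to~$\Sigma$.
After adding boundedly many handles, however, they lift through
nilpotent extensions of~$K$, and this suffices. We use a standard
collection argument.

\begin{lem}[collecting commutators]\label{lemcollect}
Let $F$ be a group generated by $x_1,\dots,x_k$, let $R$ be the normal
closure of $y_1,\dots,y_s$, and let $R_1=R$ and $R_{i+1}=[R_i,R]$.
Modulo~$R_n$, every element of~$[R,F]$ is a product of at most $n(k+s)$
commutators.
\end{lem}
\begin{proof}
We descend the chain
$[R_1,F]\supset R_2\supset[R_2,F]\supset\dots\supset R_n$. The quotient
$V:=R_i/R_{i+1}$ is an $F$-module, and
$[R_i,F]/R_{i+1}=\sum_j(x_j-1)V$. So each of its elements is a product
of $k$ commutators. The commutator map
$R_i\times R\to R_{i+1}/[R_{i+1},F]$ is multiplicative in both variables
and invariant under simultaneous conjugation. So each element of its
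target has the form $\prod_{j=1}^s[v_j,y_j]$ with~$v_j\in R_i$.
\end{proof}

\begin{lem}[products in the trace]\label{lemtrace}
For each $d\in\Z$ there are a genus $1\leq g\leq C(\ell(d)+\ell(1))$ and a
map $\Sigma_g\times N\to W$ that represents~$d[M]$ and induces
$\psi\times\id_\Gamma$ on fundamental groups, where
$\psi\colon\pi_1(\Sigma_g)\to K$ is surjective.
\end{lem}
\begin{proof}
Write $\pi_1(\Sigma)=F/\langle\!\langle w\rangle\!\rangle$, where $F$ is
free and $w$ is the surface relator, and let $R:=\ker(F\to K)$. The rank
of~$F$ and the number of normal generators of~$R$ are at
most~$C\ell(1)$.

The inclusion $\Sigma\times N\to W$ is adjoint to a map from~$\Sigma$ to
a path component~$\mathcal M$ of~$\map(N,W)$. Let
$R':=\ker(F\to\pi_1(\mathcal M))$. Evaluation at the base point of~$N$
kills the image of~$R$ in~$\pi_1(\mathcal M)$. This image therefore
comes from the fundamental group of the pointed mapping
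space~$\map_*(N,W)$.

The latter group is nilpotent of class at most~$n-2$
(cf.~\cite[Theorem~II.2.5]{hmr}). Indeed, take a cell structure on~$N$
with one vertex. Then $\map_*(N^{(i)},W)$ is the homotopy fibre of a map
defined on $\map_*(N^{(i-1)},W)$, and so restriction to the
$(i-1)$-skeleton has central kernel on~$\pi_1$. It follows that
$R_{n-1}\subset R'$ and $R_n\subset[R',F]$.

By Remark~\ref{remgenus}(3), $w^d$ is a product of at most $8\ell(d)$
commutators modulo~$[R,F]$. By Lemma~\ref{lemcollect}, it is then a
product of at most $8\ell(d)+C\ell(1)$ commutators modulo~$[R',F]$. This
gives a surface in~$B(F/R')$ representing the image of~$d[\Sigma]$.
Adding $r_0$ null-homologous handles makes its fundamental group surject
onto~$K$. By Remark~\ref{remgenus}(2), we obtain a map
$\Sigma_g\to\mathcal M$ that represents~$d[\Sigma]$ and induces the same
homomorphism to $F/R'\leq\pi_1(\mathcal M)$. Its adjoint is the required
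map, because both adjoints factor through the evaluation
$\mathcal M\times N\to W$.
\end{proof}

\begin{lem}[surgery at linear cost]\label{lembranched}
For every $g\geq1$ there is a triangulated $n$-manifold~$Z_g$ with at
most~$Cg$ top-dimensional simplices such that each map
$\Sigma_g\times N\to W$ as in Lemma~\ref{lemtrace} is bordant to a map
$Z_g\to W$ that is $\pi_1$-surjective with perfect kernel.
\end{lem}
\begin{proof}
Let $\widehat P:=P*_HP$, and let $p,p'$ be the two copies of~$p$. In a
torus~$T$, choose standard generating loops $a,b$ and a slit disjoint
from them, with endpoints $o,o'$. Join the base point to~$o$ by a path
that otherwise avoids the slit. Let $\mu$ be the loop that follows this
path, encircles~$o$ and returns.

We attach handles to the top of $T\times N\times[0,1]$, away from
$\{o,o'\}\times N$. First attach one orientable $1$-handle for each
generator of~$\widehat P$, near the base point. Then attach $2$-handles
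along disjoint circles that represent, in the complement of
$\{o,o'\}\times N$,
\begin{itemize}
\item the relators of~$\widehat P$,
\item the elements $ap^{-1}$ and~$bp'^{-1}$,
\item the commutators $[\mu,h]$ for the generators~$h$ of~$H$.
\end{itemize}
All these circles have intersection number zero with the product of the
slit and~$N$. So the $g$-fold cyclic branched covering $\Sigma_g\to T$
defined by the slit, multiplied by $N\times[0,1]$, extends over the
handles. Its total space is a bordism~$V_g$ from $\Sigma_g\times N$ to a
manifold~$Z_g$. This manifold is a $g$-fold branched covering of~$Z_1$. A
fixed triangulation of~$Z_1$ with the branch locus as a full subcomplex
lifts to~$Z_g$, which gives the bound on the number of simplices.

We base the covering at the point over~$o$. The lifts $a_i,b_i$ of $a,b$
generate~$\pi_1(\Sigma_g)$. The group~$\pi_1(V_g)$ is obtained from the
free product of $\pi_1(\Sigma_g)\times\Gamma$ and $g$ copies
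of~$\widehat P$ by setting $a_i=p_i$ and $b_i=p'_i$ and by identifying
all copies of~$H$. The last relations are the lifts of the
circles~$[\mu,h]$. As $n\geq4$, we have $\pi_1(Z_g)\cong\pi_1(V_g)$.

By Lemma~\ref{lemperfect}, the $2g$ copies of~$P$ admit retractions
to~$H$ with perfect kernels that send $p_i$ to~$\psi(a_i)$ and $p'_i$
to~$\psi(b_i)$. Together with $\psi\times\id_\Gamma$, they define a
homomorphism $\rho\colon\pi_1(V_g)\to G$. The normal closure of the
images of these kernels is perfect. The quotient by it is $H*\Gamma$
modulo the relations that $\Gamma$ commutes with all $\psi(a_i)$
and~$\psi(b_i)$. Since $\psi$ is surjective, $\rho$ identifies this
quotient with~$G$.

Finally, $V_g$ arises from $\Sigma_g\times N$ by attaching cells of
dimensions $1$ and~$2$. So the given map extends to a map $V_g\to W$
inducing~$\rho$, and we restrict it to~$Z_g$.
\end{proof}

\subsection{From the trace to the manifold}\label{subseccompress}

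It remains to remove the two layers of cells in~\eqref{eqtrace}. The
first step is classical.

\begin{lem}[removing $n$-cells]\label{lemtop}
Let $n\geq3$, and let $W$ be obtained from a connected CW-complex~$W_1$
by attaching $n$-cells. Let $f\colon Z\to W$ be a $\pi_1$-surjective map
from a triangulated $n$-manifold such that $f_*[Z]$ comes
from~$H_n(W_1)$. Then $f$ is homotopic to a map into~$W_1$.
\end{lem}
\begin{proof}
The only obstruction lies in $H^n(Z;\pi_n(W,W_1))$. By Poincar\'e
duality and surjectivity, this is the group of coinvariants of
$\pi_n(W,W_1)$, that is, $H_n(W,W_1)$. The obstruction corresponds to the
image of~$f_*[Z]$, which is zero.
\end{proof}

\begin{lem}[removing $(n-1)$-cells]\label{lemnext}
Let $n\geq4$, and let $W_1$ be obtained from a connected CW-complex~$M$
by attaching $r$ cells of dimension~$n-1$. Let $f\colon Z\to W_1$ be a
map from a triangulated $n$-manifold that is $\pi_1$-surjective with
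perfect kernel. Then there are a connected sum~$Z'$ of $r$ linear
$S^{n-2}$-bundles over~$S^2$ and a map $Z\mathbin\#Z'\to M$ that induces
the same homomorphism on fundamental groups as~$f$.
\end{lem}
\begin{proof}
Write $G:=\pi_1(M)=\pi_1(W_1)$. The first obstruction to deforming~$f$
into~$M$ lies in
\[ H^{n-1}\bigl(Z;(\Z G)^r\bigr)\cong H_1(Z;\Z G)^r
   \cong H_1\bigl(\ker\pi_1(f)\bigr)^r=0.
\]
So we may assume that $f$ maps the complement of an open ball into~$M$.
The boundary sphere defines an element
$\theta\in\ker(\pi_{n-1}(M)\to\pi_{n-1}(W_1))$.

Let $\iota_1,\dots,\iota_r\in\pi_{n-2}(M)$ be the attaching maps, and let
$\eta$ generate $\pi_{n-1}(S^{n-2})$. As a $\Z G$-module, the kernel is
generated by the $\iota_j\circ\eta$ and the Whitehead
products~$[\iota_j,x]$ with $x\in\pi_2(M)$. This goes back to
Whitehead~\cite{whitehead}; we include a short argument.

Let $Y$ be the universal covering of~$M$, and let $A$ be a wedge of
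$(n-2)$-spheres, one for each lifted cell. The universal covering
$\widetilde W_1$ is the homotopy pushout of
$\operatorname{Cone}(A)\vee Y\leftarrow A\vee Y\to Y$. Both maps are
$(n-2)$-connected and $n\leq2(n-2)$. By the Blakers--Massey theorem,
\[ \pi_n\bigl(\operatorname{Cone}(A)\vee Y,A\vee Y\bigr)
   \longrightarrow\pi_n(\widetilde W_1,Y)
\]
is surjective. So our kernel is the image of the kernel of the map
$\pi_{n-1}(A\vee Y)\to\pi_{n-1}(Y)$ that collapses~$A$. The latter kernel
is generated by~$\pi_{n-1}(A)$ and the Whitehead products
of~$\pi_{n-2}(A)$ with~$\pi_2(Y)$. Finally, $\pi_{n-1}(A)$ is generated by
the maps~$\eta$ on the spheres and, if~$n=4$, by Whitehead products of
the spheres. This proves the description of the kernel.

The element $2(\iota_j\circ\eta)$ is zero for~$n>4$ and is
$\pm[\iota_j,\iota_j]$ for~$n=4$. Hence, in the coinvariants
$\pi_{n-1}(M)_G$, we can collect terms and write
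\[ -\theta=\sum_{j=1}^r
   \bigl([\iota_j,x_j]+\varepsilon_j\cdot\iota_j\circ\eta\bigr),
   \qquad x_j\in\pi_2(M),\quad\varepsilon_j\in\{0,1\}.
\]
The two linear $S^{n-2}$-bundles over~$S^2$ have the form
$(S^{n-2}\vee S^2)\cup e^n$, with attaching maps
$[\iota,\iota']+\varepsilon\cdot\iota\circ\eta$ for $\varepsilon=0,1$,
where $\iota,\iota'$ are the inclusions of the
spheres~\cite{jameswhitehead}. Let $Z'$ be the connected sum of the
bundles given by the~$\varepsilon_j$.

Using $f$ and the pairs $(\iota_j,x_j)$, we map the complement of a ball
in $Z\mathbin\#Z'$ to~$M$. The obstruction to extending this map vanishes
in $H^n(Z\mathbin\#Z';\pi_{n-1}(M))\cong\pi_{n-1}(M)_G$. So it extends
after a change on the $(n-1)$-cells, which does not affect fundamental
groups.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thmmain})]
The function~$\ell_M$ is a length function because $[M]$ has infinite
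order. So part~(1) follows from Lemma~\ref{lemcomp}.

For part~(2), take~$M$ from Section~\ref{subsecmfd} and let~$d\in\Z$.
Lemmas \ref{lemtrace} and~\ref{lembranched} give a map $Z_g\to W$, with
$g\leq C(\ell(d)+\ell(1))$, that represents~$d[M]$ and is
$\pi_1$-surjective with perfect kernel. Lemmas \ref{lemtop}
and~\ref{lemnext} turn it into a map $h\colon Z_g\mathbin\#Z'\to M$ with
the same effect on fundamental groups.

Maps to~$BG$ are determined by this effect, and $Z'$ is simply
connected. Hence $\deg h\cdot[M]$ and $d[M]$ have the same image
in~$H_n(G)$. The image of~$[M]$ has infinite order, so $\deg h=d$. The
domain of~$h$ has a triangulation with at most
$C(g+r)\leq C(\ell(d)+\ell(1))$ top-dimensional simplices.

Together with~\eqref{eqlower}, this proves~(2) up to a factor in the
lower bound that depends only on~$n$. Applying the construction to a
fixed integer multiple of~$\ell$ removes this factor.
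\end{proof}

\section{Weak flexibility of manifolds}\label{secflex}

We deduce the three corollaries. Weak flexibility is tested throughout
by boundedness on an infinite set~\cite[Theorem~5.1]{loeh}.

\begin{proof}[Proof (of Corollary~\ref{corbounded})]
In dimensions at most~$2$, only the circle, the sphere and the torus are
weakly flexible, and they have self-maps of all degrees.

Let $M$ be a weakly flexible $3$-manifold. By a theorem of Derbez, Sun
and Wang~\cite{dsw}, each prime summand~$M_i$ has a finite
covering~$M_i'$, of degree~$e_i$ say, that is a torus bundle over the
circle, a product of a surface and a circle, or~$S^3$. Each~$M_i'$ has
self-maps of all square degrees. Let $Z$ be the connected sum of~$M$,
four copies of each~$M_i'$, and $e_i$ copies of each~$M_i$.

For $d\geq1$, Lagrange's theorem lets us write
$d-1=e_i(q_{i1}^2+\dots+q_{i4}^2)+r_i$ with $0\leq r_i<e_i$. This yields a
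$\pi_1$-surjective map $Z\to\bigvee_iM_i$ representing $d\sum_i[M_i]$. Up
to homotopy, the wedge is obtained from~$M$ by attaching $3$-cells. By
Lemma~\ref{lemtop}, $d\in D(Z,M)$. Thus $\ell_M\leq\|[Z]\|$.

For $n\geq4$, apply Theorem~\ref{thmmain} to the word length~$\ell$ with
respect to $\{k!\mid k\geq1\}$. The resulting manifold~$M$ is weakly
flexible. Suppose that $d=\sum_jc_j\cdot j!$ with $\sum_j|c_j|\leq m$, and
let $j$ be the largest index with~$c_j\neq0$. Then $|d|\leq m\cdot j!$,
and $|d|\geq j!/2$ if~$j\geq2m$. So $\{d\mid\ell(d)\leq m\}$ misses the
intervals
\[ \bigl(m\cdot k!,\,(k+1)!/2\bigr),\qquad k\geq2m. \]
The ratios of their endpoints tend to infinity. Hence $\ell$, and
with it~$\ell_M$, is unbounded on every progression $(cq^i)_{i\in\N}$ with
$c\neq0$ and~$|q|\geq2$. If $c[M]$ were a push-forward of a flexible
class~$\beta$, then $\ell_M$ would be bounded by~$\|\beta\|$ on such a
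progression.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{corsum})]
Let $\ell_1$ and~$\ell_2$ be the word lengths with respect to
$\{1\}\cup\{k!\mid k\text{ even}\}$ and $\{k!\mid k\text{ odd}\}$. The
associated manifolds $M_1,M_2$ are weakly flexible.

Suppose that $\ell_1(d),\ell_2(d)\leq m$. Subtracting the two
representations of~$d$ gives $\sum_{k\geq1}c_k\cdot k!=0$ with
$\sum_k|c_k|\leq2m$. For~$k\geq2$, the coefficient~$c_k$ comes from only
one of the representations. The largest such~$k$ with~$c_k\neq0$, if
there is one, satisfies $k!\leq2m\cdot(k-1)!$. Thus $|d|\leq m\cdot(2m)!$,
and $\max\{\ell_1,\ell_2\}$ tends to infinity.

Both $[M_1\mathbin\#M_2]$ and $[M_1]+[M_2]$ push forward to~$[M_1]$ and
to~$[M_2]$, so both are strongly inflexible. Finite homogeneous
functorial semi-norms vanish on $[M_1]$
and~$[M_2]$~\cite[Proposition~3.4]{loeh}, hence on their sum.
\end{proof}

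\begin{proof}[Proof (of Corollary~\ref{cordeg})]
Let $Z_0$ be the connected sum of the finitely many oriented triangulated
$n$-manifolds with at most~$2C_n$ top-dimensional simplices. Apply
Theorem~\ref{thmmain} to the word length~$\ell$ with respect
to~$A\cup\{1\}$. Each element of~$A$ is the degree of a map to~$M$ from a
summand of~$Z_0$, and hence from~$Z_0$. If $d\in D(Z,M)$, then
$\ell(d)\leq\ell_M(d)\leq\|[Z]\|$.
\end{proof}

\section{Prescribed growth for general classes}\label{secgeneral}

Only degree~$3$ of Theorem~\ref{thmgeneral} needs a further argument. We
double a space in which all $2$-cycles have fillings of linear size. The
fillings come from the diagonal trick that underlies the acyclicity of
mitotic groups~\cite{bdh}.

\begin{lem}[raising the degree by one]\label{lemraise}
For every connected simplicial complex~$X$ there are a CW-complex~$X^+$,
finite if $X$ is finite, and a homomorphism
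$s\colon H_2(X)\to H_3(X^+)$ with
\[ \tfrac16\gen(\beta)\leq\|s(\beta)\|\leq C\|\beta\|
   \qquad\text{for all $\beta\in H_2(X)$,}
\]
where $C$ is an absolute constant.
\end{lem}
\begin{proof}
For $I\subset\{1,\dots,5\}$, let $\Delta_I\colon X\to X^5$ be the identity
in the coordinates in~$I$ and the base point in the others. For each
non-empty proper subset~$I$, attach to~$X^5$ a cylinder $X\times[0,1]$
along $\Delta_I$ and~$\Delta_{\{1\}}$. Call the result~$Y$. Let $X^+$ be
the union of two copies of~$Y$ along the full diagonal copy of~$X$.

\emph{The upper bound.} In~$X$ we use only singular simplices with all
vertices at the base point; this changes neither homology nor norms.
Consider the chain maps $\varphi_I:=(\Delta_I)_*-(\Delta_\emptyset)_*$
to~$C_*(Y)$. We write~$\sim$ for chain homotopy in degrees at most~$3$
through a homotopy whose norm is bounded independently of~$X$. The
cylinders give $\varphi_I\sim\varphi_{\{1\}}$ for non-empty proper~$I$.
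For disjoint sets $I_1,\dots,I_4$ we have
\[ \sum_{E\subset\{1,\dots,4\}}(-1)^{|E|}\,
   \varphi_{\bigcup_{k\in E}I_k}\sim0.
\]
Indeed, up to the Eilenberg--Zilber homotopy, which is natural and hence
bounded, this sum factors through $(\id-\epsilon)^{\otimes4}$. Here
$\epsilon$ is induced by the constant map. As $\id-\epsilon$ vanishes in
degree~$0$, its fourth tensor power vanishes in degrees at most~$3$.

Taking $I_k=\{k\}$ gives $\varphi_{\{1\}}\sim0$. Replacing $I_4$
by~$\{4,5\}$ then gives $\varphi_{\{1,\dots,5\}}\sim0$. The difference of
the two copies of this null-homotopy in~$X^+$ anticommutes with the
boundary operator in degrees at most~$3$. It therefore induces a bounded
homomorphism $s\colon H_2(X)\to H_3(X^+)$. The Mayer--Vietoris boundary
of~$s(\beta)$ is~$\pm\beta$.

\emph{The lower bound.} Let $K:=\pi_1(X)$ and
$\Omega:=\{1,\dots,5\}\times\N$. Let $\Lambda$ be the free group with one
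generator for each cylinder, and let the generator for~$I$ act
on~$\Omega$ by a permutation taking $I\times\N$ to~$\{1\}\times\N$. The
inclusion $K^5\to K^\Omega$ extends to a homomorphism
\[ \pi_1(Y)\longrightarrow\widehat H:=K^\Omega\rtimes\Lambda \]
that sends the diagonal copy of~$K$ to the constant functions. Put
$\widehat G:=\widehat H*_K\widehat H$. By naturality and
Remark~\ref{remgenus}, it suffices to show that the Mayer--Vietoris
boundary $H_3(\widehat G)\to H_2(K)$ has norm at most~$6$.

As $\Lambda$ has no involutions, we can choose points $\xi_q\in\Omega$ for
$q\in\Lambda$ with $\xi_{q^{-1}}=q^{-1}\xi_q$. The map of sets
$r\colon\widehat H\to K$ given by $r(fq):=f(\xi_q)$ satisfies
\[ r(khk')=k\,r(h)\,k',\qquad r(h^{-1})=r(h)^{-1}
   \qquad(k,k'\in K,\ h\in\widehat H).
\]
The edges of the Bass--Serre tree are the cosets in~$\widehat G/K$. For
adjacent edges $e,e'$, define a \emph{transport} $e\to e'$ by sending $x$
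to the unique $y\in e'$ with $r(y^{-1}x)=1$. Transports commute with right
multiplication by~$K$ and are compatible with the left action
of~$\widehat G$. The transports $e\to e'$ and $e'\to e$ are mutually
inverse. Define~$\pi_e(x)$ by transporting $x\in xK$ along the geodesic
from the edge~$xK$ to~$e$.

Orient the edges from vertices of the first type to vertices of the
second type. Let $v$ be the base vertex of the first type, and let
$c(x_0,x_1)\in\Z[\widehat G/K]$ be the geodesic from~$x_0v$ to~$x_1v$. Up
to sign, the Mayer--Vietoris boundary is the map~$T_c$
of~\eqref{eqtransfer}, since it is the connecting map for the augmented
chain complex of the tree~\cite[VII.9]{brown}.

This geodesic splits into pairs $e,e'$ of edges with opposite signs that
meet at a vertex~$w$ of the second type. Suppose that the geodesics from
$x_1K$, $x_2K$ and~$x_3K$ all reach~$w$ through $e$ or~$e'$. Then the
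triples $(\pi_ex_1,\pi_ex_2,\pi_ex_3)$ and
$(\pi_{e'}x_1,\pi_{e'}x_2,\pi_{e'}x_3)$ differ by one transport. They
define the same bar simplex of~$K$, so their contributions cancel. For
each of $x_1,x_2,x_3$, the supposition fails for at most one~$w$. Hence
at most six terms of~\eqref{eqtransfer} survive.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thmgeneral})]
Take $K$ and~$\alpha$ from Proposition~\ref{propgenus}. Let $X$ be a
connected simplicial $2$-complex with fundamental group~$K$, finite if
$\ell$ is upper semi-computable, and lift~$\alpha$ to~$H_2(X)$. We use
\begin{itemize}
\item $\alpha\in H_2(X)$ for~$n=2$,
\item $s(\alpha)\in H_3(X^+)$ for~$n=3$,
\item $\alpha\times[N]\in H_n(X\times N)$ for~$n\geq4$.
\end{itemize}
Remark~\ref{remgenus}, Lemma~\ref{lemraise}, Lemma~\ref{lemproduct}
with~$H=K$, and the boundedness of the cross product show that the norm
of the $d$-th multiple lies between $\ell(d)/C$ and~$C\ell(d)$. Replacing
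$\ell$ by a fixed integer multiple gives the stated inequalities. The
converse is Lemma~\ref{lemcomp}.
\end{proof}

Two refinements of Theorem~\ref{thmmain} are left open. We do not know
whether the summand~$\ell(1)$, which has no effect on growth types, can
be dropped with a constant that still depends only on~$n$. We also do
not know which growth types occur for aspherical manifolds.

\end{document}
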